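# Memory–competitiveness tradeoff in paging

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a cache of $k$ pages, the optimal competitive ratio of a randomized paging algorithm is the harmonic number $H_k$. One mark bit per page yields a ratio of $2H_k$, whereas an algorithm with no memory cannot do better than $k$.

We determine the tradeoff between these extremes. With $m$ bits of memory, the optimal ratio is
$$H_k+\Theta(k/m)$$
for all $2\log_2k\le m\le\varepsilon k$, provided that page names have at most $k^{1/4}$ bits. With no assumption on the names, it lies between $H_k+\Omega(k/m)$ and $2H_k+O(k/m)$. In particular, $\Theta(k/\log k)$ bits are necessary and sufficient for a ratio of $O(\log k)$. The lower bound holds even if the algorithm has an additional unlimited memory that it may rewrite at every cache miss.

## 1. Introduction

In the paging problem (see, e.g., [5]), a cache with $k$ slots serves a sequence of requests to a set of $n>k$ pages. A requested page that is absent must be loaded, at unit cost, in place of another page. A randomized online algorithm is *$\rho$-competitive* if, on every fixed request sequence, its expected cost is at most $\rho$ times the optimal offline cost, plus a constant independent of the sequence.

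Sleator and Tarjan [19] proved that the best deterministic ratio is $k$. Fiat et al. [11] showed that the randomized marking algorithm is $2H_k$-competitive, where $H_k=\sum_{i\le k}1/i$, and that no algorithm can beat $H_k$. McGeoch and Sleator [14] then attained $H_k$.

The question of how much memory these ratios require goes back to Raghavan and Snir [16], who showed that memoryless algorithms have ratio at least $k$. The marking algorithm uses $k$ bits, and the algorithm of [14] uses unbounded memory. Later work on the tradeoff between memory and competitiveness [1, 4, 6, 7, 15] reduced the space needed for the ratio $H_k$ to $O(k)$ words of logarithmic length. As far as we know, no algorithm with $o(k)$ bits was known to be $O(\log k)$-competitive, and no lower bound excluded a ratio of $H_k$ with $O(\log k)$ bits.

In this work, we show that restricting the memory to $m$ bits costs an additive term of order $k/m$. This gives three thresholds:

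- A ratio of $O(\log k)$ is achievable iff $m=\Omega(k/\log k)$.
- A ratio of $(1+o(1))H_k$ is achievable iff $m=\omega(k/\log k)$.
- A ratio of $H_k+O(1)$ is achievable iff $m=\Omega(k)$.

Formally, an algorithm with $m$ bits of memory has $2^m$ states. In each step it sees its state, the request and the contents of all $k$ slots. Using fresh randomness, it selects a new state and new cache contents, which must include the requested page. It pays $1$ for each slot whose content changes. The cache is always full, and computation within a step is unrestricted. Throughout, $k$ is sufficiently large and all implied constants are absolute.

**Theorem 1.** *There is a constant $\varepsilon>0$ such that the following holds. Consider a cache of size $k$ and $n$ pages, where $k<n\le 2^{k^{1/4}}$, and let $2\log_2k\le m\le\varepsilon k$. Then the optimal competitive ratio with $m$ bits of memory is $H_k+\Theta(k/m)$.*

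For example, with $m=k^{1-\delta}$ bits the optimal ratio has order $k^\delta$. With $m=k/\sqrt{\log k}$ bits, a vanishing number per page, one already improves on the marking algorithm by a factor of $2-o(1)$.

### 1.1. Lower and upper bounds

Theorem 1 follows from Theorems 2 and 4 below. The lower bound applies in a more generous model. Call a step *paid* if the algorithm incurs a cost in it. We give the algorithm an *archive*: an unlimited memory that it may read in every step and rewrite in every paid step.

**Theorem 2.** *Let $n>k$ and $m\ge2\log_2k$. Every algorithm with $m$ bits of memory, even one with an archive, has competitive ratio at least*
$$H_k+\frac{k}{2\cdot10^6\,m}-8.$$

Thus the scarce resource is the memory that can be updated on a cache hit.

Our first algorithm has the form of an ordinary replacement policy.

**Theorem 3.** *For $2\log_2k\le m\le k$ and any number of pages, there is an algorithm with $m$ bits of memory and competitive ratio $2H_k+O(k/m)$. It loads pages only on demand, and its only input in a step is the slot that was hit, or the fact that a miss occurred.*

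The second algorithm removes the factor $2$. It stores $O(k^{2/3})$ page names, which are counted in its memory, and it may load a page before that page is requested.

**Theorem 4.** *For $2\log_2k\le m\le k$ and $n\le2^{k^{1/4}}$, there is an algorithm with $m$ bits of memory and competitive ratio $H_k+O(k/m)$.*

### 1.2. Range of parameters

The assumption $m\ge2\log_2k$ leaves room for a pointer into the cache. For smaller $m$, Theorem 2 gives a lower bound of $\Omega(k/\log k)$ by monotonicity. The bound on $n$ matters only when $m>k/\ln k$, since otherwise $H_k=O(k/m)$ and Theorem 3 already gives $H_k+O(k/m)$. We have not optimized the constants.

### 1.3. Main techniques

For the lower bound, the adversary hides one of $k+1$ pages and requests the others at random. Until the algorithm evicts the hidden page, it misses at least once per $k$ requests on average. We show that during the first $\Omega(k^2/m)$ requests it typically learns almost nothing about this page. It then still needs about $k\ln k$ further requests, even if its memory is now unlimited, and so the two costs add up.

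The first of these steps uses a technique of Alon, Gurel-Gurevich and Lubetzky [2]. Each possible memory content determines one test vector, and an exponential moment bound is applied to all of these vectors. Here this controls the cumulative variance of a likelihood ratio martingale.

For the upper bounds, the algorithm sweeps through the cache and looks for slots that are not being hit. Survivors from neighboring regions are pooled and thinned repeatedly. To attain the leading constant $1$, it also keeps an approximate record of how long each survivor has gone unrequested.

### 1.4. Related work

Much of the literature on memory in paging counts *bookmarks*, that is, stored names of pages outside the cache. Bein et al. [4] attained $H_k$ with $O(k)$ bookmarks, answering a question in [5], and Moruz and Negoescu [15] reduced this number to $O(k/\log k)$. For $k=2$, bookmarks are necessary for optimality [3]; see also [7]. This measure does not count the information kept about cached pages. A different resource, the amount of randomness, is studied in [13, 20].

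Our hard instance is related to Shamir's hide-and-seek problem [18], and to the memory-bounded coupon collector and random-query model of Raz and Zhan [17] and Dinur [9]. Paging differs in that the arrangement of the cache itself can hold $\Theta(k\log k)$ bits. Lemma 2.2 is a form of the level-1 inequality (cf. [12]).

The comparison with the offline optimum in Section 4 follows the analysis of marking in [11]. Tracking regions of geometrically increasing size with geometrically decreasing memory appears in the allocation algorithm of [2]. The nested sets and harmonic potential in Section 5 adapt the partitioning algorithm of [14]. Periodically discarding such a structure is the "forgiveness" idea of [1, 4], and our rule for merging sets resembles the exponential histograms of [8].

### 1.5. Organization

Section 2 proves the likelihood ratio inequality, and Section 3 derives Theorem 2 from it. Sections 4 and 5 prove Theorems 3 and 4, respectively. Section 6 lists some open problems.

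## 2. A likelihood ratio inequality

Let $U=[k+1]$. Under $\mathbb P$, requests are independent and uniform on $U$. Under $\mathbb P_z$, they are independent and uniform on $U\setminus\{z\}$. A *round* consists of $k$ consecutive requests. A *summary* of $T$ rounds is a sequence $M=(M_1,\dots,M_T)$ in which $M_r$ is a function of $M_1,\dots,M_{r-1}$ and the requests of round $r$. On the event $M=\mu$, put
$$\Lambda_z=\frac{\mathbb P_z(M=\mu)}{\mathbb P(M=\mu)}.$$
The next proposition says that a short summary gives little evidence for a typical $z$, however many rounds it covers.

**Proposition 2.1.** *If a summary takes at most $e^\ell$ values, then*
$$\frac1{k+1}\sum_{z\in U}\mathbb P_z(\Lambda_z\le2)\ \ge\ 0.9-\frac{3200\,\ell}{k}.$$

*Proof.* Expectations and entropies are taken under $\mathbb P$, and $\operatorname{Ent}$ denotes entropy in nats. For a single round, let $\xi_z$ be the indicator that $z$ is not requested. Put $q=\mathbb E\xi_z=(k/(k+1))^k\ge1/e$, and let $\bar\xi=(\xi_z-q)_{z\in U}$.

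**Lemma 2.2.** *Every function $Y$ of a single round satisfies $\mathbb E\,\big\|\mathbb E[\bar\xi\mid Y]\big\|_2^2\le\operatorname{Ent}(Y)$.*

*Proof.* When balls are thrown independently into bins, the indicators of the empty bins are negatively associated [10]. Hence, if all coordinates of $a\in\mathbb R^U$ have the same sign, then
$$\mathbb Ee^{\langle a,\bar\xi\rangle}\le\prod_z\mathbb Ee^{a_z\bar\xi_z}\le e^{\|a\|^2/8},$$
where the last step is Hoeffding's lemma. Splitting a general $a$ into its positive and negative parts and applying Cauchy–Schwarz gives $\mathbb Ee^{\langle a,\bar\xi\rangle}\le e^{\|a\|^2/4}$.

For each value $y$ of $Y$, apply this with $a=2\nu_y$, where $\nu_y=\mathbb E[\bar\xi\mid Y=y]$. By Jensen's inequality,
$$\mathbb P(Y=y)\,e^{2\|\nu_y\|^2}\le\mathbb Ee^{2\langle\nu_y,\bar\xi\rangle}\le e^{\|\nu_y\|^2}.$$
Thus $\|\nu_y\|^2\le\ln(1/\mathbb P(Y=y))$, and it remains to average over $y$. ∎

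Write $\xi_{r,z}$ for the indicator in round $r$. The law of this round under $\mathbb P_z$ is its law under $\mathbb P$ conditioned on $\xi_{r,z}=1$. Bayes' rule therefore gives
$$\Lambda_z=\prod_{r=1}^T(1+\delta_{r,z}),\qquad \delta_{r,z}=\frac{\mathbb E[\xi_{r,z}\mid M_1,\dots,M_r]}{q}-1.$$
Let $v_z=\sum_r\mathbb E\delta_{r,z}^2$. Applying Lemma 2.2 conditionally on $M_1,\dots,M_{r-1}$, we get
$$\sum_zv_z\le e^2\sum_r\operatorname{Ent}(M_r\mid M_1,\dots,M_{r-1})\le e^2\ell.\tag{2.1}$$

For fixed $z$, the $\delta_{r,z}$ are martingale differences under $\mathbb P$, so $\mathbb E(\sum_r\delta_{r,z})^2=v_z$. By Markov's inequality, except with probability $420v_z$ we have both
$$\Big|\sum_r\delta_{r,z}\Big|\le\frac1{20}\qquad\text{and}\qquad\sum_r\delta_{r,z}^2\le\frac1{20}.$$
Since $x-x^2\le\ln(1+x)\le x$ for $|x|\le1/2$, these imply $0.9\le\Lambda_z\le2$. Consequently,
$$\mathbb P_z(\Lambda_z\le2)=\mathbb E\big[\Lambda_z\mathbf 1_{\{\Lambda_z\le2\}}\big]\ge0.9-420v_z.$$
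Averaging over $z$ and using (2.1) completes the proof. ∎

## 3. Lower bound on the competitive ratio

*Proof of Theorem 2.* Set
$$T=\Big\lfloor\frac{k}{10^6m}\Big\rfloor,\qquad t_0=Tk\le k^2,\qquad u=\lfloor k\ln k\rfloor.$$
The request sequence is a concatenation of independent *blocks*. In a block, we choose $z\in U$ uniformly and draw $u+t_0$ requests from $\mathbb P_z$. By holding $U\setminus\{z\}$ during each block, an offline algorithm serves $N$ blocks at cost at most $N+k$. It therefore suffices to show that the online algorithm pays at least
$$\ln k+T/2-6\tag{3.1}$$
per block in expectation.

Condition on the algorithm's coin tosses and on its configuration (state, slot contents and archive) at the start of the block. It is now deterministic, with transitions that may depend on time. Let $F_{t,z}$ be the event that the set of cached pages after $t$ requests is $U\setminus\{z\}$, and put
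$$f_t=\frac1{k+1}\sum_z\mathbb P_z(F_{t,z}).$$
Outside $F_{t,z}$, some page of $U\setminus\{z\}$ is absent. Hence step $t+1$ costs at least $(1-f_t)/k$ in expectation.

Any string of $t$ requests is at most $(1+1/k)^t\le e^{t/k}$ times as likely under $\mathbb P_z$ as under $\mathbb P$. For fixed $t$ the events $F_{t,z}$ are disjoint, so $f_t\le e^{t/k}/(k+1)$. Since $\sum_{0\le t<u}e^{t/k}\le k^2$, we obtain
$$\frac1k\sum_{0\le t<u}f_t\le1.\tag{3.2}$$

Say that an *overflow* occurs if more than $8T$ of the first $t_0$ steps are paid. We distinguish two cases.

*Case 1: An overflow has probability at least $1/4$.* The first $t_0$ steps then cost at least $2T$ in expectation. By (3.2), the later steps cost at least $(u-t_0)/k-1\ge\ln k-T-2$. This gives (3.1).

*Case 2: An overflow has probability less than $1/4$.* We summarize the first $T$ rounds as follows. For every paid step of round $r$ that is among the first $8T$ paid steps of the block, $M_r$ records the time, the request and the state before that step. It then records the state at the end of the round, or the symbol $\bot$ if more than $8T$ steps have been paid by then.

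The slots and the archive change only in paid steps, and these steps can be replayed from the records. Thus, until $\bot$ appears, the summary determines the cache at all times and the whole configuration at the end of each round. After $\bot$ appears, its entries are constant. It follows that $M$ is a summary in the sense of Section 2. As $2^m\ge k^2$, the number of its values is at most
$$\big(1+k^2(k+1)2^m\big)^{8T}(1+2^m)^T\le2^{26mT}\le e^{19mT}.$$

Let $G_z$ be the event that $\Lambda_z\le2$ and there is no overflow. Proposition 2.1 yields
$$\frac1{k+1}\sum_z\mathbb P_z(G_z)\ge0.9-0.07-0.25\ge\frac12.$$
We claim that for every $t$,
$$\mathbb P_z(G_z\cap F_{t,z})\le2e^{(t-t_0)^+/k}\,\mathbb P(F_{t,z}).\tag{3.3}$$
Indeed, each value of $M$ in $G_z$ is at most twice as likely under $\mathbb P_z$ as under $\mathbb P$. Given this value, $F_{t,z}$ is determined by the $(t-t_0)^+$ requests that follow time $t_0$. These are independent of $M$ under both measures, and (3.3) follows.

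Averaging over $z$, we get
$$1-f_t\ge\frac12-\frac{2e^{(t-t_0)^+/k}}{k+1}.$$
Since $\sum_{t=u}^{u+t_0-1}e^{(t-t_0)^+/k}\le t_0+k^2\le2k^2$, the last $t_0$ steps of the block cost at least $T/2-4$ in expectation. By (3.2), the first $u$ steps cost at least $\ln k-2$. This again gives (3.1). ∎

## 4. An algorithm for any number of pages

We first describe a deterministic procedure that both of our algorithms use, and then prove Theorem 3.

### 4.1. Sweeps

Fix an integer $2\le b\le k/2$, and let $d$ be minimal with $2^db\ge k$, so that $2\le2^d<2k/b$. Split $[k]$ into $2^d$ consecutive intervals of size $b$, allowing the last ones to be shorter or empty. Place them at the leaves of a complete binary tree.

A sweep maintains a set of *candidates*, initially empty. The algorithm that runs the sweep deletes candidates, one at a time.

> **Sweep.** Visit the internal nodes in post-order (children before their parent). At a node $v$ of height $i\ge1$, perform one *stage*:
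>
> 1. If $i=1$, make all elements of the two intervals below $v$ candidates.
> 2. Call the set of candidates below $v$ the *window*.
> 3. End the stage once the window has at most $b/2^i$ elements.

Some stages may end immediately, but the first one does not.

**Lemma 4.1.** *A sweep has the following properties.*

*(i) Whenever an element is deleted from the window $W$, we have $|W|>b/2^d$. The sum of $1/|W|$ over such deletions in one stage is at most $4$. Here $|W|$ is measured before the deletion.*

*(ii) At most $b/2^d$ candidates remain at the end.*

*(iii) The pair consisting of the current stage and the candidate set takes at most $k\,2^{10b}$ values, where "finished" counts as a stage.*

*Proof.* A stage at height $i$ starts with a window of size at most $4b/2^i$, and runs only while the size exceeds $b/2^i$. This gives (i). Part (ii) is the stopping rule at the root.

For (iii), recall that a set of size at most $x$ has at most $(ex/y)^y$ subsets of size at most $y$, for any real $0<y\le x$. The binary logarithm of the number of possible windows at height $i$ is therefore at most
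$$\frac{4b}{2^i}\log_2(e4^{i-1})\le4b.$$
All other candidates lie in maximal completed subtrees, of which there is at most one of each height. These contribute at most
$$\sum_{i\ge1}\frac b{2^i}\log_2(e4^i)\le6b.$$
Finally, the number of stages, including "finished", is $2^d\le k$. ∎

### 4.2. Basic version of the algorithm

The algorithm runs in phases, and its candidates are cache slots.

> **Phase.** Run a sweep. Follow it by a *final stage*, whose window consists of all remaining candidates and which ends when none is left. Serve each request as follows.
>
> 1. On a hit, delete the slot that was hit, if it is a candidate.
> 2. On a miss, load the page into a uniformly random slot of the window, and delete that slot.

Fix a request sequence and an optimal offline algorithm for it, which we call the *adversary*. For a given time interval, let $\mathrm{opt}$ be the adversary's cost in it. Let $\Delta_0$ and $\Delta_1$ be the numbers of pages that are in the adversary's cache but not in ours at its start and end.

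**Lemma 4.2.** *Condition on the history before a phase, which may be cut short by the end of the sequence. Let $c$ be the number of distinct pages requested in the phase that were absent at its start. Then the expected cost of the phase is at most*
$$\mathbb E\big[c\ln(1+k/c)+10(k/b)c\big],$$
*where the first term is $0$ if $c=0$. Moreover, $c\le\Delta_0+\mathrm{opt}$, and if the phase is completed then $\Delta_1\le\mathrm{opt}$.*

*Proof.* Let $V$ consist of the initial cache and the pages requested in the phase. Then $|V|=k+c$, and exactly $c$ pages of $V$ are absent at any time in the phase.

Consider a stage. Once a page is requested, its slot is not a candidate for the rest of the stage, so the page remains cached. Hence pages that were absent at the start of the stage cause at most $c$ misses in it.

Every other miss is a request to a page of $Y$, where $Y$ is the set of pages that occupied the window at the start of the stage and have not been requested since. Let $g$ be the number of absent pages of $Y$, so that the current window has size $w=|Y|-g$.

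Condition on the history before the stage and on the pattern of hits and misses in it so far. We claim that $g$ is then determined, and that the absent pages form a uniform $g$-subset of $Y$. This follows by induction. A request outside $Y$ has a predetermined outcome. A request in $Y$ reveals only whether that page is absent, and removes it from $Y$. In either case, a miss evicts a uniform cached page of $Y$.

A request in $Y$ is therefore a miss with conditional probability $g/(g+w)$, and it reduces $w$ by one whether or not it is a miss. In every execution we have $g\le c$. So by Lemma 4.1(i), these conditional probabilities sum to at most $4c$ in each stage of the sweep. In the final stage they sum to at most
$$\sum_{w=1}^k\frac c{c+w}\le c\ln(1+k/c).$$
There are $2^d<2k/b$ stages in all, and the bound on the cost follows.

Each page counted by $c$ was in the adversary's cache at the start of the phase, or was loaded by the adversary during it. Hence $c\le\Delta_0+\mathrm{opt}$.

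In a completed phase every slot is deleted, so every page in our final cache was requested during the phase. If the adversary lacks such a page at the end, it evicted that page during the phase. Hence $\Delta_1\le\mathrm{opt}$. ∎

*Proof of Theorem 3.* Take $b=\lfloor m/20\rfloor$ and run phases one after another. By Lemma 4.1(iii), the number of states is at most $k2^{m/2}\le2^m$. By Lemma 4.2, in every execution the sum of $c$ over the phases is at most twice the adversary's total cost, plus $k$. The competitive ratio is thus at most $2\ln(k+1)+20k/b\le2H_k+O(k/m)$. ∎

## 5. Attaining the optimal leading constant

In this section we prove Theorem 4. By Theorem 3, we may assume that $k/\ln k\le m\le k$. Set
$$b=\lfloor\eta m\rfloor,\qquad K=\lceil k^{2/3}\rceil,\qquad\theta(s)=\frac{s^2}{8k},$$
where $\eta>0$ is a small absolute constant. Since $b^2/(2k)<b/2^d\le b^2/k$, for large $k$ we have
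$$2K+1\le b/2^d\le k-K.\tag{5.1}$$

The algorithm interleaves phases with periods of a second kind, called *epochs*. During an epoch it remembers the pages it has evicted, and pays about $H_k$ for each additional page it has to track. After $K$ such pages it forgets their names and returns to phases.

### 5.1. Choosing holes from windows

Let $W_1,\dots,W_c\subseteq[k+K]$ satisfy $|W_j|\ge j$, where $c\le K$. Let $\pi_1,\dots,\pi_K$ be independent uniform orderings of $[k+K]$. Define the *holes* $h_1,\dots,h_c$ successively: $h_j$ is the first element of $W_j\setminus\{h_1,\dots,h_{j-1}\}$ in the ordering $\pi_j$.

**Claim 5.1.** *Suppose that one element is added to or removed from $W_j$, preserving $|W_j|\ge j$, and let $s$ be the larger of the two sizes. Then the set of holes changes with probability at most $1/(s-j+1)$, and it changes by exchanging at most one element.*

*Proof.* The hole $h_j$ changes only if the element in question is selected from the larger window. This has probability at most $1/(s-j+1)$.

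Suppose that at some point the holes selected in the two runs are $X\cup\{a\}$ and $X\cup\{a'\}$, with $a\ne a'$. Let $f$ be the first element of the next window outside $X$. If $f\notin\{a,a'\}$, both runs select it. If, say, $f=a$, then the second run selects it, and both new sets contain $X\cup\{a\}$. In either case the sets still differ by at most one exchange. ∎

The orderings need not be stored. In each step the algorithm samples them from their conditional law given the current holes, and then computes the holes of the updated windows. Our windows will be deterministic functions of the requests and of the cache at the start of the epoch. By induction, the orderings used in each step are then independent and uniform.

### 5.2. Description of an epoch

An epoch maintains a counter $c$, initially $0$, and *items* $1,\dots,k+c$, each associated with a page. Items $1,\dots,k$ correspond to the initially cached pages, in increasing order of their names. An item is *live* until it is *retired*. There are $c$ windows, and the cache holds the pages of the $k$ items that are not holes.

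Sweeps are run one after another on the items $[k]$. Let $S$ denote the set of all items except those deleted from the candidates during the current sweep. We also maintain a chain $\mathcal L$, that is, a family of distinct sets of items totally ordered by inclusion. Initially $\mathcal L$ has no members.

Each index $j\le c$ is first *waiting*, then *active*, and then *old*. Waiting and active indices are called *young*, and for them $W_j$ is the current window of the sweep. An old index has two members $W_j\subseteq A_j$ of $\mathcal L$ and an integer $r_j$.

> **Epoch.** On each request, do the following.
>
> 1. Advance the sweep past all stages whose stopping condition holds. If the sweep ends:
>    - Add $S$ to $\mathcal L$.
>    - Make every active $j$ old, with $W_j=A_j=S$ and $r_j=|S|$.
>    - Make every waiting $j$ active, and start a new sweep.
> 2. Apply the following rules as long as possible, giving priority to the first.
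>    - *Refresh.* If $j$ is old and $|W_j|\le r_j/2$, set $W_j=A_j$ and $r_j=|A_j|$.
>    - *Merge.* If $L\subset L'\subset L''$ are consecutive in $\mathcal L$, with $|L|\ge8K$ and $|L''\setminus L|\le\theta(|L|)$, discard $L'$. For old $j$, replace $W_j$ by $L$ if $W_j=L'$, and replace $A_j$ by $L''$ if $A_j=L'$.
> 3. If an old $j$ has $|A_j|=j$, retire all items of $A_j$.
> 4. If the requested page has a live item, delete this item from the candidates and from all members of $\mathcal L$. Otherwise, increase $c$ by one, associate the new item $k+c$ with the page, and let the new index $c$ be waiting.
> 5. Update the holes and the cache. If $c=K$, the epoch ends.

Step 2 terminates, since a merge shortens the chain and an index cannot be refreshed twice unless its window shrinks in between.

For the analysis, put $A_j=S$ for active $j$ and $A_j=[k+c]$ for waiting $j$.

**Claim 5.2.** *The following hold throughout an epoch.*

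*(i) We have $W_j\subseteq A_j$ and $A_1\subseteq\dots\subseteq A_c$. An item leaves $A_j$ only when it is live and its page is requested. Every member of $\mathcal L$ has size at most $b/2^d+K\le k$.*

*(ii) If $j$ is old, then $|W_j|\le r_j\le k$. Either $W_j=A_j$, or these two sets are consecutive in $\mathcal L$ and*
$$r_j\ge8K,\qquad|A_j\setminus W_j|\le\theta(r_j)\le r_j/8,\qquad|W_j|\ge3r_j/8.$$

*(iii) We have $|W_j|\ge j$, and every retired item is a hole.*

*Proof.* At the start of a sweep, $S$ contains all items. An item that leaves $S$ also leaves every member of $\mathcal L$. Thus $S$ contains all members of $\mathcal L$, and adding it preserves the chain. At that moment $S$ consists of the remaining candidates and the items larger than $k$, so Lemma 4.1(ii) bounds its size. Deletions and merges preserve the stated inclusions. This proves (i).

For (ii), note that every old $j$ has $|W_j|>r_j/2$ just before a merge or a deletion. A merge that affects $j$ turns $(W_j,A_j)$ into $(L,L'')$, and the previous $W_j$ lies between these two sets. Hence $8K\le|L|\le r_j$ and $|L''\setminus L|\le\theta(r_j)\le r_j/8$, and so $|L|\ge3r_j/8$. A deletion does not enlarge $A_j\setminus W_j$. If the two sets differ, it leaves $|W_j|>r_j/2-1\ge3r_j/8$. The other operations clearly preserve (ii).

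For (iii), young windows have size at least $2K$, by Lemma 4.1(i) and (5.1). When $j$ becomes old, $A_j$ contains the $c\ge j$ items larger than $k$. It then loses at most one item per request. If its size reaches $j$, all of its items are retired before the next deletion, and it never changes again, as it is too small to be discarded. So $|A_j|\ge j$ always, and (ii) gives $|W_j|\ge j$. Finally, when $|A_j|=j$, the distinct holes $h_1,\dots,h_j$ lie in $A_j$ by (i), and therefore fill it. ∎

A page has at most one live item, so by (iii) the cache holds $k$ distinct pages. After step 4 the live item of the requested page lies in no window, so the request is served.

**Lemma 5.3.** *An epoch can be implemented with $O(b+K\log n)$ bits.*

*Proof.* The sweep takes $O(b+\log k)$ bits. The set $S$ is needed only at the end of a sweep, when it is determined by the candidates and $c$.

For each $j$ we store its status, $h_j$, $r_j$ and the positions of $W_j$ and $A_j$ in $\mathcal L$. We also store the pages of the holes and of the items larger than $k$, and which holes are retired. All this takes $O(K\log n)$ bits. It determines the item of every cached page, since the cached items in $[k]$ are ordered as their pages are.

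It remains to store $\mathcal L$. We store it as it was after step 2, together with the one item that may have been deleted since. No merge applies after step 2. Therefore, for $8K\le s\le k$, the number of members with size in $[s,2s)$ is at most $2(s/\theta(s)+1)\le18k/s$. It follows that at most $36k/s$ members have size at least $s$.

Put $N=b/2^d+K$. The chain is determined by its largest member, the number $\mu(i)$ of members containing each item $i$ of that member, and whether $\varnothing\in\mathcal L$. The largest member takes $O(N\log(2k/N))$ bits. Order its items so that every member is a prefix. The item in position $a$ lies only in members of size at least $a$, so it has $\mu\le36k/a$ if $a\ge8K$. In any case $\mu\le k$.

We list the $\mu(i)$ in increasing order of $i$, using a prefix-free code of length $O(1+\log\mu(i))$. The total length is
$$O\Big(K\log k+\sum_{1\le a\le N}\log\frac{2k}a\Big)=O\Big(K\log k+N\log\frac{2k}N\Big).$$
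Finally, $y=b/2^d\le b^2/k$ satisfies $y\log(2k/y)=O(\sqrt{ky})=O(b)$. Hence $N\log(2k/N)=O(b+K\log k)$. ∎

### 5.3. The cost of an epoch

Condition on the history before the epoch. At its end, or at the end of the request sequence if that comes first, define
$$a_j=\begin{cases}|A_j|-j,&j\text{ old},\\ k,&j\text{ young}.\end{cases}$$
These numbers and $c$ are deterministic. We use the convention $H_0=0$.

**Lemma 5.4.** *The expected cost of the epoch is at most $\sum_{j=1}^c\big(H_k-H_{a_j}+O(k/m)\big)$.*

*Proof.* We charge the cost to the indices. Creating an index costs at most one load.

When step 1 changes the stage, only the windows of young indices are replaced. This includes the indices that now become old. These indices come after all previously old ones, so the cost is at most one for each of them. An index is young during at most two sweeps, and is thus charged at most $2\cdot2^d$ in this way.

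We split every other change into additions or removals of one item in one window, and charge the bound of Claim 5.1 to the index of that window. For a young index, a deletion costs at most $1/(|W_j|-j+1)\le2/|W_j|$. By Lemma 4.1(i), this totals at most $8$ per stage. Altogether, an index is charged $O(2^d)=O(k/m)$ before it is old.

For an old index $j$, consider $\varphi=H_{|W_j|-j+1}$, which starts at a value of at most $H_k$. The charge for a removal equals the decrease of $\varphi$, and the charge for an addition equals its increase. Add a fictitious last refresh, so that $\varphi$ ends at $H_{a_j+1}\ge H_{a_j}$. The total charge is then at most $H_k-H_{a_j}+2I$, where $I$ is the sum of all increases of $\varphi$.

Additions occur only in refreshes. By Claim 5.2(ii), a refresh performed when $r_j=r$ adds at most $\theta(r)$ items. If it adds any, then $|W_j|-j\ge3r/8-r/8=r/4$. So it increases $\varphi$ by at most $4\theta(r)/r=r/(2k)$. Each genuine refresh replaces $r$ by at most $r/2+r/8=5r/8$. Hence
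$$I\le\frac12\sum_{i\ge0}(5/8)^i=\frac43,$$
which completes the proof. ∎

We next compare the epoch with the adversary. The second part of the following lemma says that if our final cache is far from the adversary's, then either the adversary paid extra or Lemma 5.4 has a substantial saving.

**Lemma 5.5.** *We always have $c\le\mathrm{opt}+\Delta_0$. If the epoch is completed, there is a deterministic integer $0\le y\le K$ such that*
$$\Delta_1\le(\mathrm{opt}+\Delta_0-K)+y\qquad\text{and}\qquad\sum_{j=1}^KH_{a_j}\ge\ln(y!).$$

*Proof.* Call an item *held* if it is live and its page is in the adversary's cache. Let $D$ be the number of the adversary's pages that have no live item. With $\mathrm{opt}$ denoting the adversary's cost in the epoch so far, put
$$x=\mathrm{opt}+\Delta_0-c-D.$$
We claim that at all times
$$x\ge0,\quad\text{and each }A_j\text{ contains at least }j-x\text{ items that are not held.}\tag{5.2}$$
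Initially $x=c=0$. Let the adversary make its moves for each request between steps 3 and 4. We check each kind of event.

- *The adversary evicts a page.* Then $x$ does not decrease, and no item becomes held.
- *The adversary loads a page.* If the page has no live item, then $x$ and the held items are unchanged. Otherwise $x$ increases by one, and one item becomes held.
- *A set $A_j$ grows, or an item is deleted.* A deleted item is held, since its page is being requested. So no count in (5.2) decreases.
- *A new item is created.* Then $c$ increases and $D$ decreases by one, so $x$ is unchanged. The new set $A_c$ has $k+c$ items, of which at most $k$ are held.
- *A set $A_i$ of size $i$ is retired.* Suppose it had $p$ held items. Then $p\le x$ by (5.2), and $x$ decreases by $p$. Each $A_j$ with $j\ge i$ now has $p$ more items that are not held. Each $A_j$ with $j<i$ has at least $j$ items, none of them held.

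This proves (5.2), and with it $c\le\mathrm{opt}+\Delta_0$.

Now suppose that the epoch is completed, so that $x+D=\mathrm{opt}+\Delta_0-K$. A page counted by $\Delta_1$ either has no live item or belongs to a held hole. There are at most $K$ held holes. For an old $j$, the holes $h_1,\dots,h_j$ lie in $A_j$, which has at most $a_j+x$ held items by (5.2). So there are also at most $a_j+x+K-j$ held holes. This last bound is trivial for young $j$. Hence $\Delta_1\le D+x+y$, where
$$y=\min\Big\{K,\ \min_{1\le j\le K}(a_j+K-j)\Big\}.$$
By definition, $a_{K-i}\ge y-i$ for $0\le i<y$. Therefore $\sum_jH_{a_j}\ge\sum_{i=1}^yH_i\ge\ln(y!)$. ∎

### 5.4. Final version of the algorithm

> **Algorithm.** Start with a phase. After each phase, toss a fair coin to decide whether to run an epoch or another phase. After each epoch, run a phase.

*Proof of Theorem 4.* By Lemmas 4.1(iii) and 5.3, the algorithm uses $O(\eta m+k^{11/12})$ bits. This is at most $m$ when $\eta$ is small enough and $k$ is large.

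Choose $\beta=O(k/m)$ at least as large as both $10k/b$ and the error term per index in Lemma 5.4. Put
$$\alpha=\tfrac13\ln k+\beta,\qquad\gamma=H_k+3\beta+3\ge3\alpha.$$
Between periods, let $\Delta$ be the number of the adversary's pages that are not in our cache, and define
$$\Phi=\begin{cases}\gamma\Delta,&\text{if an epoch comes next},\\ \alpha\Delta+2K,&\text{if a phase comes next}.\end{cases}$$
After a period that is cut short by the end of the sequence, set $\Phi=0$. We will show that every period satisfies, conditionally on the past,
$$\mathbb E[\text{cost}+\Phi_{\rm after}]\le\Phi_{\rm before}+\gamma\,\mathbb E[\mathrm{opt}].\tag{5.3}$$

Consider first a phase. Since $1+k/c\le k^{1/3}(1+K/c)$, we have $c\ln(1+k/c)\le\frac c3\ln k+K$. By Lemma 4.2 and the coin toss, the left side of (5.3) is at most
$$\mathbb E\Big[\alpha(\Delta_0+\mathrm{opt})+K+\tfrac12\gamma\,\mathrm{opt}+\tfrac12(\alpha\,\mathrm{opt}+2K)\Big]\le\alpha\Delta_0+2K+\gamma\,\mathbb E[\mathrm{opt}],$$
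as required.

Next, consider a completed epoch, and let $y$ be as in Lemma 5.5. The inequality $s^y/y!\le e^s$ with $s=k^{1/3}$ gives
$$\alpha y-\ln(y!)\le\beta y+k^{1/3}\le(\beta+1)K.$$
By Lemmas 5.4 and 5.5, the left side of (5.3) is therefore at most
$$K(H_k+2\beta+3)+\alpha(\mathrm{opt}+\Delta_0-K)\le\gamma(\mathrm{opt}+\Delta_0),$$
where we used $\mathrm{opt}+\Delta_0\ge K$. By the same two lemmas, an epoch that is cut short has expected cost at most $\gamma c\le\gamma(\mathrm{opt}+\Delta_0)$.

This proves (5.3). Every period contains a request, so the number of periods is at most the length of the sequence, and we may sum (5.3) over them. The expected total cost is at most $\gamma$ times the adversary's cost, plus $\alpha k+2K$. Since $\gamma=H_k+O(k/m)$, the theorem follows. ∎

## 6. Concluding remarks and open problems

- Paging is the $k$-server problem on a uniform metric. Theorem 2 therefore shows that any $k$-server or weighted paging algorithm with a ratio of $\operatorname{polylog}(k)$ needs $k/\operatorname{polylog}(k)$ bits in the worst case. Is a ratio of $O(\log k+k/m)$ achievable for weighted paging?

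- For $\log k\ll m\ll k/\log k$, the optimal ratio is $\Theta(k/m)$. We do not know whether it is asymptotic to $Ck/m$ for some constant $C$.

- For $m<2\log_2k$, the ratio lies between $\Omega(k/\log k)$ and $k$. The answer in this range may depend on whether the algorithm can read page names.

- Under the assumptions of Theorem 4, $O(k)$ bits give a ratio of $H_k+O(1)$. Do $O(k)$ bits suffice for a ratio of exactly $H_k$? By Theorem 2, this would be optimal.

## References

[1] D. Achlioptas, M. Chrobak and J. Noga. Competitive analysis of randomized paging algorithms. *Theoret. Comput. Sci.* 234 (2000).

[2] N. Alon, O. Gurel-Gurevich and E. Lubetzky. Choice-memory tradeoff in allocations. *Ann. Appl. Probab.* 20 (2010).

[3] W. Bein, R. Fleischer and L. L. Larmore. Limited bookmark randomized online algorithms for the paging problem. *Inform. Process. Lett.* 76 (2000).

[4] W. Bein, L. L. Larmore, J. Noga and R. Reischuk. Knowledge state algorithms. *Algorithmica* 60 (2011).

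[5] A. Borodin and R. El-Yaniv. *Online Computation and Competitive Analysis.* Cambridge Univ. Press, 1998.

[6] G. S. Brodal, G. Moruz and A. Negoescu. OnlineMin: a fast strongly competitive randomized paging algorithm. *Theory Comput. Syst.* 56 (2015).

[7] M. Chrobak, E. Koutsoupias and J. Noga. More on randomized on-line algorithms for caching. *Theoret. Comput. Sci.* 290 (2003).

[8] M. Datar, A. Gionis, P. Indyk and R. Motwani. Maintaining stream statistics over sliding windows. *SIAM J. Comput.* 31 (2002).

[9] I. Dinur. Time-space lower bounds for bounded-error computation in the random-query model. ECCC TR23-084 (2023).

[10] D. Dubhashi and D. Ranjan. Balls and bins: a study in negative dependence. *Random Structures Algorithms* 13 (1998).

[11] A. Fiat, R. M. Karp, M. Luby, L. A. McGeoch, D. D. Sleator and N. E. Young. Competitive paging algorithms. *J. Algorithms* 12 (1991).

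[12] R. Impagliazzo, C. Moore and A. Russell. An entropic proof of Chang's inequality. *SIAM J. Discrete Math.* 28 (2014).

[13] D. Komm and R. Královič. Advice complexity and barely random algorithms. *RAIRO Theor. Inform. Appl.* 45 (2011).

[14] L. A. McGeoch and D. D. Sleator. A strongly competitive randomized paging algorithm. *Algorithmica* 6 (1991).

[15] G. Moruz and A. Negoescu. Improved space bounds for strongly competitive randomized paging algorithms. *Proc. ICALP* (2013).

[16] P. Raghavan and M. Snir. Memory versus randomization in on-line algorithms. *IBM J. Res. Develop.* 38 (1994). Preliminary version in *Proc. ICALP* (1989).

[17] R. Raz and W. Zhan. The random-query model and the memory-bounded coupon collector. *Proc. ITCS* (2020).

[18] O. Shamir. Fundamental limits of online and distributed algorithms for statistical learning and estimation. *Proc. NIPS* (2014).

[19] D. D. Sleator and R. E. Tarjan. Amortized efficiency of list update and paging rules. *Comm. ACM* 28 (1985).

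[20] R. Yan and T. Gan. How much initial randomness does paging need? arXiv:2612.40597.
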